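# Hydrodynamics of Chiral Lattice Gases with Walls: Odd Diffusion and Edge Currents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-range lattice gases with exclusion that preserve the Bernoulli measures and have no mean current. Neither reversibility nor the gradient condition is assumed. The gas is confined to a bounded Lipschitz domain of $\mathbb R^d$, $d\ge2$, by a local wall rule that preserves the uniform measure, and it may be coupled to slow reservoirs. We prove the hydrodynamic limit for density and current, the hydrostatic limit, and Fick's law. The density is the unique solution of a nonlinear diffusion equation with an oblique boundary condition, which balances the normal flux against the surface divergence of the equilibrium edge current. When each local update preserves the uniform measure, this condition is determined by the bulk rule alone. The Hall coefficient that appears in it differs in general from the one in Fick's law.

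## 1 Introduction

A diffusive system that breaks time reversal and mirror symmetry can carry a current perpendicular to the density gradient. In Fick's law $J=-D(\rho)\nabla\rho$, the matrix $D$ then has an antisymmetric part, called the *odd* or *Hall* diffusivity [HEM21]. This part produces a divergence-free current, so it is absent from the hydrodynamic equation on a torus. It can affect the density only through a boundary.

Near a wall, such a system also carries an *edge current*, which persists at constant density. In a planar system of side $N$, a current of order one along the wall is as large as the total diffusive current through $N$ bulk bonds. The problem is to derive the boundary condition that results from these two effects.

Oblique boundary conditions are classical in the physics of the Hall effect [XRS97], as is the distinction between transport and magnetisation currents [CHR97]. Edge currents have recently been studied for chiral random walks [WK26], mass-transport processes [DHP26], lattice gases [WPJ26] and colloidal fluids [MHTW26]. These works rely on model-specific computations, continuum theories and simulations.

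On the mathematical side, the non-gradient method of Varadhan [Var93] and Quastel [Qua92] was applied to gases reversible for the Bernoulli measures in [FUY96]; see [FGW24] for a quantitative theory. Xu [Xu93] and Komoriya [Kom98] treated non-reversible mean-zero exclusion processes without walls. Steady states with reservoirs were studied in [ELS90] for gradient models, in [KLO95] for a non-gradient model with reversible bulk, and in [BMNS17] for slow reservoirs.

The closest work is that of De Carlo, Gabrielli and Gonçalves [DGG21], who gave the first rigorous derivation of a non-symmetric diffusion matrix. Their result concerns one model of generalised gradient type on the torus. To our knowledge, no hydrodynamic limit with walls has been published for an interacting gas with chiral bulk dynamics.

We prove such a limit for every uniformly irreducible finite-range gas that preserves the Bernoulli measures and has no mean current, with any uniformly irreducible local wall that preserves the uniform measure. The limiting problem is, formally,
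$$
\begin{cases}
\partial_t\rho=\operatorname{div}(D(\rho)\nabla\rho)&\text{in }U,\\
n\cdot D(\rho)\nabla\rho+\operatorname{div}_{\partial U}[K(\cdot,\rho)]=\lambda(\beta-\rho)&\text{on }\partial U.
\end{cases}\tag{1.1}
$$
Here $n$ is the outward normal and $K(u,r)$ is the edge current at $u$ in equilibrium at density $r$. The functions $\lambda$ and $\beta$ describe the reservoirs, and $\lambda=0$ is allowed. No regularity of $D$ or of the solution is assumed.

If every local update preserves the uniform measure, then $K(u,r)=M(r)n(u)$ for an explicit antisymmetric matrix $M$ that does not depend on the wall. The density is then governed by $D-M'$. For the model of [DGG21], the antisymmetric parts cancel and the boundary condition is of Neumann type. For a mean-zero exclusion process on triangles, $D$ is symmetric but the boundary condition is oblique, with coefficient exactly $\frac12-\rho$.

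**Structure of the Proof.** The main step is a statement about a single measure with small Dirichlet form that is almost stationary (Proposition 3.6). We take a weak limit of the rescaled gradient of its density, retaining the macroscopic position, the empirical measure and the local configuration. This adapts two-scale convergence [Ngu89, All92] to configuration space. The limit is a closed form, and Varadhan's theorem on such forms identifies it with the solution of a cell problem. This gives the mean bulk current. A replacement lemma at the wall gives the mean edge current.

These identities for means hold for every initial law, so the Markov property turns them into martingale identities. The martingales have finite variation and therefore vanish. Uniqueness for (1.1) rests on a Lipschitz bound for $D$, obtained by a coupling, and on a compensated compactness estimate for the edge term.

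**Future Work.** Walls that do not preserve the uniform measure are not covered. For example, simply suppressing the outgoing jumps of an asymmetric exclusion process generally creates a boundary layer with unknown stationary law. Gibbs invariant measures and the fluctuations around (1.1) are also left open.

**Outline.** Section 2 defines the model and states the results. Section 3 proves the hydrodynamic limit. Section 4 proves the hydrostatic limit and the formula for the edge current, and treats the examples. Appendix A contains the analysis of (1.1).

## 2 Framework and Results

### 2.1 The Model

Fix $d\ge2$ and an integer $R\ge1$, and let $B=\{-R,\dots,R\}^d$. For $\eta\in X=\{0,1\}^{\mathbb Z^d}$ set $\tau_x\eta=\eta(x+\cdot)$ and $\tau_xg=g\circ\tau_x$. A function is *local* if it depends on finitely many sites. We write $\nu_r$ for the Bernoulli product measure of density $r$, $E_r$ for its expectation, and $\chi(r)=r(1-r)$.

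A *bond* is a pair $b=(b^-,b^+)=(x,x+e_i)$, and $b_i=(0,e_i)$. The configuration $\eta^b$ has the values at the ends of $b$ exchanged, and $\nabla_bg(\eta)=g(\eta^b)-g(\eta)$.

A *move* $(x,\sigma)$ consists of an *anchor* $x\in\mathbb Z^d$ and a permutation $\sigma$ of $B$. It carries the content of $x+y$ to $x+\sigma(y)$ for each $y\in B$, producing the configuration $\sigma_x\eta$. Given rates $c_\sigma:X\to[0,R]$ that depend only on the sites of $B$, the bulk generator is
$$Lf=\sum_{x,\sigma}\tau_xc_\sigma\,(f\circ\sigma_x-f).$$

A particle carried from $y$ to $z$ is counted as a unit flow, spread evenly over the shortest lattice paths from $y$ to $z$. Let $q_b(x,\sigma,\eta)$ be the total signed flow through $b$ in the move. For every $G:\mathbb Z^d\to\mathbb R$,
$$\sum_yG(y)[\sigma_x\eta(y)-\eta(y)]=\sum_b[G(b^+)-G(b^-)]\,q_b(x,\sigma,\eta).\tag{2.1}$$
The instantaneous current $j=(j_1,\dots,j_d)$ is given by $j_i=\sum_{x,\sigma}\tau_xc_\sigma\,q_{b_i}(x,\sigma,\cdot)$.

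**Assumptions on the Bulk.**

- **(A1)** $E_r[Lg]=0$ for all $r\in[0,1]$ and all local $g$.
- **(A2)** $E_r[j]=0$ for all $r\in[0,1]$.
- **(A3)** For every $b$ and $\eta$, one can reach $\eta^b$ from $\eta$ in at most $R$ moves, each of rate at least $1/R$ and anchored within distance $R$ of $b$.

### 2.2 Walls and Reservoirs

Let $U\subset\mathbb R^d$ be a bounded connected Lipschitz domain, with surface measure $dS$. Let $\mathsf d_N$ be the signed distance to $\partial(NU)$, positive inside $NU$. The gas lives on a finite set $\Lambda_N\subset\mathbb Z^d$, and $\Omega_N$ is the set of configurations that vanish outside $\Lambda_N$. On $\Omega_N$, the symbol $E_r$ refers to the Bernoulli measure on $\Lambda_N$, and $\nu$ is the uniform measure.

The move $(x,\sigma)$ has a rate $c^N_{x,\sigma}:\Omega_N\to[0,R]$ that depends only on the sites of $x+B$. This rate is zero unless the move fixes all sites outside $\Lambda_N$. Set
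$$L_Nf=\sum_{x,\sigma}c^N_{x,\sigma}(f\circ\sigma_x-f),\qquad j^N_b=\sum_{x,\sigma}c^N_{x,\sigma}\,q_b(x,\sigma,\cdot).$$
The reservoirs act through
$$L_N^{\rm res}f(\eta)=\frac1N\sum_{x\in\Lambda_N}\lambda^N_x\Big[\beta(\tfrac xN)(1-\eta(x))+\big(1-\beta(\tfrac xN)\big)\eta(x)\Big][f(\eta^x)-f(\eta)].$$
Here $\eta^x$ is $\eta$ flipped at $x$, and $\beta:\mathbb R^d\to[\beta_0,1-\beta_0]$ is continuous, with $\beta_0>0$.

**Assumptions on the Wall.** There are constants $R_1>0$ and $R_2\ge R_1+dR$ such that the following hold for large $N$.

- **(W1)** The set $\Lambda_N$ contains all sites with $\mathsf d_N\ge R_1$. Each of its sites is joined to $\{\mathsf d_N\ge R_1+d\}$ by a lattice path in $\Lambda_N$ of length at most $R_2$. We have $0\le\lambda_x^N\le R_2$. If $\mathsf d_N(x)\ge R_2$, then $c^N_{x,\sigma}=\tau_xc_\sigma$ and $\lambda^N_x=0$.
- **(W2)** The measure $\nu$ is invariant for $L_N$, and the rates $c^N$ satisfy (A3) for all bonds in $\Lambda_N$.
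- **(W3)** For every $r\in[0,1]$, in the sense of weak convergence of measures,
$$N^{1-d}\sum_{x,i}E_r[j^N_{x+b_i}]\,e_i\,\delta_{x/N}\to K(\cdot,r)\,dS,\qquad N^{1-d}\sum_x\lambda_x^N\delta_{x/N}\to\lambda\,dS.$$

**Remark 2.1.** Assumption (W3) only names the limits, which always exist along subsequences. By (A2), only sites within bounded distance of $\partial(NU)$ contribute, and a ball of radius $s\ge1$ contains $O(s^{d-1})$ of them. Moreover, $E_r[j_b^N]$ is a polynomial in $r$ with bounded degree and coefficients. Hence $\lambda$ is bounded and
$$K(u,r)=\sum_{k=0}^{k_0}r^kK_k(u),\qquad K_k\in L^\infty(\partial U;\mathbb R^d).$$
Since $L_N$ conserves particles, (W2) makes every Bernoulli measure invariant. By (2.1), each measure $K_k\,dS$ is therefore divergence-free in $\mathbb R^d$.

Let $\eta_t$ be the process generated by $N^2(L_N+L_N^{\rm res})$. Set $\pi^N(\eta)=N^{-d}\sum_x\eta(x)\delta_{x/N}$ and $\pi_t^N=\pi^N(\eta_t)$. For a smooth vector field $V$ on $\mathbb R^d$ and $b=(x,x+e_i)$, let $V^N(b)=\int_0^1V_i((x+se_i)/N)\,ds$. The empirical current is
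$$J^N_t(V)=N^{-d-1}\sum_{\text{moves up to time }t}\ \sum_bV^N(b)\,q_b .$$

### 2.3 The Diffusion Matrix

For $\theta\in\mathbb R^d$ and local $f$, consider the formal sum
$$F=\sum_x[(\theta\cdot x)\eta(x)+\tau_xf].\tag{2.2}$$
Its gradient $\omega=\nabla F=(\nabla_bF)_b$ is a well-defined family of local functions. It is *covariant*, meaning that $\omega_{b+z}=\tau_z\omega_b$.

For $0<r<1$, let $\mathcal H_r$ be the closure of these families in the norm $\|\omega\|_r^2=\sum_iE_r[\omega_{b_i}^2]$. Let $\mathcal E_r$ be the closure of those with $\theta=0$, and let $\omega^\theta$ be the one with $f=0$.

Let $\mathcal C_0$ be the space of local functions $h$ with $E_r[h]=0$ for all $r$. It contains $j_i$ and $Lg$. For $h\in\mathcal C_0$, put
$$\langle\nabla F,h\rangle_r=\sum_xE_r\big[((\theta\cdot x)\eta(x)+\tau_xf)\,h\big].$$
The sum is finite, and the pairing extends continuously to $\mathcal H_r$ by (3.1) below.

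**Proposition 2.2.** *For $0<r<1$ and $\theta\in\mathbb R^d$ there is a unique $\omega\in\omega^\theta+\mathcal E_r$ such that*
$$\langle\omega,Lg\rangle_r=0\quad\text{for all local }g.\tag{2.3}$$
*Define $D(r)\theta=-\chi(r)^{-1}\langle\omega,j\rangle_r$. Then $D$ is bounded and locally Lipschitz on $(0,1)$, and $\theta\cdot D(r)\theta\ge c|\theta|^2$ with $c>0$ independent of $r$.*

We set $D(0)=D(1)=I$. These values play no role, because an $H^1$ function has zero gradient almost everywhere on each level set.

### 2.4 Hydrodynamic and Hydrostatic Limits

For $\rho\in H^1(U)$ with values in $[0,1]$, define
$$\mathcal J(\rho;V)=-\int_UV\cdot D(\rho)\nabla\rho\,du+\int_{\partial U}V\cdot K(u,\rho)\,dS,\qquad\mathcal I(\rho;G)=\int_{\partial U}\lambda(\beta-\rho)G\,dS,$$
where boundary values are traces.

**Definition 2.3.** Let $\gamma:U\to[0,1]$ be measurable. A function $\rho\in L^2(0,T;H^1(U))$ with values in $[0,1]$ is a *weak solution* of (1.1) with initial datum $\gamma$ if, for all $t\le T$ and $G\in C^\infty(\mathbb R^d)$,
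$$\int_U(\rho_t-\gamma)G\,du=\int_0^t[\mathcal J(\rho_s;\nabla G)+\mathcal I(\rho_s;G)]\,ds.$$

From now on, (A1)–(A3) and (W1)–(W3) are in force.

**Proposition 2.4.**

1. *Each $\gamma$ has a unique weak solution. Any two solutions satisfy $\|(\rho_t-\tilde\rho_t)^+\|_{L^1}\le\|(\gamma-\tilde\gamma)^+\|_{L^1}$.*
2. *If $\int\lambda\,dS>0$, there is a unique time-independent weak solution $\bar\rho$. Moreover, $\rho_t\to\bar\rho$ in $L^1(U)$ as $t\to\infty$, uniformly in $\gamma$.*

**Theorem 2.5 (Hydrodynamic Limit).** *Suppose that $\pi_0^N\to\gamma\mathbf 1_U\,du$ in probability, and let $\rho$ be the weak solution with datum $\gamma$. For all $T>0$ and all smooth $G$ and $V$,*
$$\sup_{t\le T}\Big\{\Big|\langle\pi_t^N,G\rangle-\int_U\rho_tG\,du\Big|+\Big|J_t^N(V)-\int_0^t\mathcal J(\rho_s;V)\,ds\Big|\Big\}\to0$$
*in probability.*

**Theorem 2.6 (Hydrostatic Limit and Fick's Law).** *Suppose that $\int\lambda\,dS>0$, and start the process from a stationary law. Then $\pi^N_0\to\bar\rho\mathbf 1_U\,du$ in probability, and $J^N_t(V)\to t\,\mathcal J(\bar\rho;V)$ in $L^1$.*

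### 2.5 The Bulk–Boundary Correspondence

We call the bulk rule *balanced* if the operator $\ell^0f=\sum_\sigma c_\sigma(f\circ\sigma_0-f)$ preserves the uniform measure. We call the wall *balanced* if the same holds for the part of $L_N$ anchored at each site. For example, given a balanced bulk rule, one may keep the anchors with $x+B\subset\Lambda_N$ and add symmetric exchanges near the wall.

For a balanced bulk rule, define the *magnetisation*
$$M_{ik}(r)=\sum_y y_k\sum_\sigma E_r\big[c_\sigma\,q_{y+b_i}(0,\sigma,\cdot)\big].\tag{2.4}$$
In the plane we write $p^\perp=(-p_2,p_1)$.

**Theorem 2.7.**

1. *Let $d=2$. On each component $\Gamma$ of $\partial U$ there is a polynomial $m_\Gamma$ such that $K(u,r)=m_\Gamma(r)\,n(u)^\perp$.*
2. *Suppose that the bulk rule and the wall are balanced. Then $M$ is antisymmetric, the first limit in (W3) exists automatically, and $K(u,r)=M(r)n(u)$. With $D^{\rm tr}=D-M'$,*
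$$\mathcal J(\rho;\nabla G)=-\int_U\nabla G\cdot D^{\rm tr}(\rho)\nabla\rho\,du .$$
*Thus the boundary condition is $n\cdot D^{\rm tr}(\rho)\nabla\rho=\lambda(\beta-\rho)$ for every balanced wall.*
3. *Reversing time in a balanced bulk rule replaces $(D,D^{\rm tr},M)$ by $(D^{\mathsf T},(D^{\rm tr})^{\mathsf T},-M)$.*

For planar balanced models, write $M(r)p=m(r)p^\perp$. The following three examples are verified in Section 4.

**Example 2.8 (Rotating Plaquettes).** Neighbouring sites are exchanged at rate $1$, and each unit square is rotated anticlockwise at rate $a$, as in [WPJ26] but without an energy. Then $D=(1+a)I$ and $m(r)=ar$. In the unit disc, with constant $\lambda>0$ and $\beta(u)=\frac12+\varepsilon u_1$, the steady profile is affine. Its gradient makes the Hall angle $\arctan\frac a{1+a+\lambda}$ with $\nabla\beta$.

**Example 2.9 (Exclusion with Vorticity).** In the model of [DGG21], symmetric exclusion is given an anticlockwise bias $\alpha$ on each square that has exactly two particles, at opposite corners. For $|\alpha|<\frac12$ this is a balanced rule with $m=2\alpha\chi^2$ and $D^{\rm tr}=I$. The bulk current is $-\nabla\rho-(\nabla m(\rho))^\perp$, as found in [DGG21]. Nevertheless, with balanced walls and no reservoirs, the density solves the heat equation with Neumann conditions.

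**Example 2.10 (Mean-Zero Exclusion).** Particles jump at rate $1$, with exclusion, around each translate of the triangle $0\to e_1\to e_2\to0$. This model is non-gradient. Its matrix $D$ is symmetric and $m=\chi/2$, so the boundary condition is
$$n\cdot D(\rho)\nabla\rho+(\tfrac12-\rho)\,n^\perp\cdot\nabla\rho=\lambda(\beta-\rho).$$

## 3 Proof of Theorem 2.5

Constants $c,C>0$ may depend on the model and on fixed test functions, but not on $N$ or $r$.

### 3.1 The Cell Problem

For a box $Q$, let $\Pi$ denote averaging over all permutations of its sites. If $h\in\mathcal C_0$ depends only on $Q$, then $\Pi h=0$, since the polynomials $r^k(1-r)^{|Q|-k}$ are linearly independent. Thus $h$ is orthogonal to the common kernel of the symmetric matrices $\nabla_b$, $b\subset Q$. It follows that $h=\sum_{b\subset Q}\nabla_bg_b$, with $g_b$ depending only on $Q$.

For $\omega=\nabla F$, put $\hat\omega=F-\Pi F$. Each permutation of $Q$ is a product of exchanges, so $\hat\omega$ is well defined and $E_r[\hat\omega^2]\le C_Q\|\omega\|_r^2$. We have
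$$\langle\omega,h\rangle_r=\sum_{b\subset Q}E_r[\omega_bg_b]=E_r[\hat\omega h].\tag{3.1}$$
Both $\hat\omega$ and the pairing therefore extend to $\mathcal H_r$.

The identity $\sum_x\operatorname{Cov}_r(\eta(x),h)=\chi(r)\frac d{dr}E_r[h]$ gives, for every local $h$ and $F$ as in (2.2),
$$\langle\nabla F,\tau_zh-h\rangle_r=\chi(r)\,(\theta\cdot z)\,\frac d{dr}E_r[h].\tag{3.2}$$
In particular, the pairing is translation invariant on $\mathcal C_0$. Taking $h=\eta(0)$ gives $2\chi(r)\theta_i=E_r[\omega_{b_i}(\eta(0)-\eta(e_i))]$, and hence
$$\|\omega^\theta\|_r^2=2\chi(r)|\theta|^2\le\|\omega\|_r^2.\tag{3.3}$$
So each $\omega\in\mathcal H_r$ has a unique *slope* $\theta$ with $\omega\in\omega^\theta+\mathcal E_r$, and (3.2)–(3.3) hold on $\mathcal H_r$.

The next lemma takes the place of the cycle decomposition used for mean-zero exclusion in [Xu93, Var95].

**Lemma 3.1.** *There are a box $Q$ and an operator $\ell f=\sum_\sigma\alpha_\sigma(f\circ\sigma-f)$ with the following properties. The sum runs over permutations of $Q$, and the real coefficients $\alpha_\sigma$ depend only on $Q$.*

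1. *$E_r[\ell f]=0$ for all $r$ and all local $f$.*
2. *$\ell=\ell^0-\sum_i(\tau_{e_i}k_i\tau_{-e_i}-k_i)$, where each $k_i$ is a finite sum of exchanges with signed local rates.*

*For a balanced rule one may take $\ell=\ell^0$.*

*Proof.* Let $v=\sum_\sigma(c_\sigma\circ\sigma_0^{-1}-c_\sigma)\in\mathcal C_0$, so that $E_r[\ell^0f]=E_r[vf]$. Expand $v$ in the basis $\prod_{x\in A}(2\eta(x)-1)$, which is orthonormal for $\nu_{1/2}$. The constant coefficient is zero. By (A1), the coefficients of the translates of any nonempty $A$ sum to zero. Consequently $v=\sum_i(\tau_{e_i}h_i-h_i)$ for some local functions $h_i$.

By (3.2), (2.1) and (A2), for every $p\in\mathbb R^d$,
$$\chi(r)\sum_ip_i\frac d{dr}E_r[h_i]=\langle\omega^p,v\rangle_r=E_r\Big[\ell^0\sum_{y\in B}(p\cdot y)\eta(y)\Big]=p\cdot E_r[j]=0.$$
After subtracting constants, we thus have $h_i\in\mathcal C_0$. Write $h_i=\sum_b\nabla_bg_{i,b}$ and set $k_if=\sum_bg_{i,b}\nabla_bf$. Then $E_r[k_if]=E_r[h_if]$, so the operator defined by item 2 satisfies item 1. ∎

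**Remark 3.2.** Admissible walls exist for every bulk rule and every $U$. Take $R_1=d+1$, and let $\Lambda_N$ consist of the sites joined to $\{\mathsf d_N\ge R_1+d\}$ by a path in $NU\cap\mathbb Z^d$ of length at most a large constant. Sum the translates of $\ell$ that fit in $\Lambda_N$. The signed terms cancel except near the wall. There, add all permutations of the corresponding boxes at a large constant rate, together with symmetric exchanges, and enlarge $R$.

*Proof of Proposition 2.2.* With $Q$ from Lemma 3.1, set
$$a_r(\omega,\zeta)=-E_r[\hat\omega\,\ell\hat\zeta].$$
This bilinear form on $\mathcal H_r$ is bounded uniformly in $r$.

**Solvability.** Lemma 3.1(1) gives
$$a_r(\nabla F,\nabla F)=\tfrac12\sum_\sigma E_r[\alpha_\sigma(F\circ\sigma-F)^2]=\tfrac12\sum_\sigma E_r[c_\sigma(F\circ\sigma_0-F)^2].$$
In the second equality, the contributions of $k_i$ and its translate cancel by covariance.

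Write $\nabla_bF$ as a telescoping sum along the path in (A3). There are boundedly many possible sequences of moves, and each move preserves $\nu_r$. The Cauchy–Schwarz inequality therefore yields
$$a_r(\omega,\omega)\ge c\|\omega\|_r^2.\tag{3.4}$$

We have $\ell\Pi=0=\Pi\ell$. Hence $a_r(\omega,\nabla F)=-\langle\omega,\ell F\rangle_r$. For $F=\sum_x\tau_xg$, this equals $-\langle\omega,Lg\rangle_r$, because the pairing is translation invariant and the translates of $\ell$ sum to $L$.

Thus (2.3) says that $a_r(\omega,\cdot)$ vanishes on $\mathcal E_r$. The Lax–Milgram theorem gives a unique solution, and $\|\omega\|_r\le C\sqrt{\chi(r)}\,|\theta|$.

**Ellipticity.** For this solution, define a matrix $A(r)$ by
$$\chi(r)\,p\cdot A(r)\theta=a_r(\omega,\omega^p).\tag{3.5}$$
It is bounded. Since $a_r(\omega,\omega^\theta)=a_r(\omega,\omega)$, it is uniformly elliptic by (3.3) and (3.4).

Let $\varphi_b=\sum_\sigma\alpha_\sigma q_b(0,\sigma,\cdot)$ be the current produced by $\ell$. Lemma 3.1(2) and (2.1) give
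$$j_i=\sum_y\tau_{-y}\varphi_{y+b_i},\qquad\ell\sum_y(p\cdot y)\eta(y)=\sum_{y,i}p_i\varphi_{y+b_i}.$$
Comparing these by means of (3.2), we obtain
$$D=A+M',\qquad M_{ik}(r):=\sum_yy_kE_r[\varphi_{y+b_i}].\tag{3.6}$$
For $\ell=\ell^0$, this $M$ is the matrix (2.4).

By Lemma 3.1(1), the finitely supported flow $E_r[\varphi_b]$ is divergence-free. Testing it against $y_i$ and then against $y_iy_k$ gives
$$\sum_yE_r[\varphi_{y+b_i}]=0,\qquad M_{ik}+M_{ki}=0.\tag{3.7}$$
So $M$ is an antisymmetric polynomial in $r$, and $D$ is bounded and uniformly elliptic.

**Regularity.** Let $r,r'\in(0,1)$. Couple $\eta\sim\nu_r$ and $\eta'\sim\nu_{r'}$ monotonically, independently at different sites. The covariance at one site is $\kappa=(r\wedge r')(1-r\vee r')$. Define
$$Tg(\eta')=\mathbb E[g(\eta)\mid\eta'],\qquad T'g(\eta)=\mathbb E[g(\eta')\mid\eta].$$
These $L^2$ contractions preserve locality and commute with translations and permutations. Hence $T$ maps $\mathcal E_r$ into $\mathcal E_{r'}$, and $T\omega^\theta=\kappa\chi(r')^{-1}\omega^\theta$. The corresponding statements hold for $T'$.

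Let $\omega$ solve (2.3) at density $r$ with slope $\theta$. Let $\zeta\in\omega^p+\mathcal E_{r'}$ solve the adjoint problem, that is, $a_{r'}(\cdot,\zeta)=0$ on $\mathcal E_{r'}$. Each of $a_r(\omega,\cdot)$ and $a_{r'}(\cdot,\zeta)$ depends only on the slope of its argument. Therefore
$$a_r(\omega,T'\zeta)=\kappa\,p\cdot A(r)\theta,\qquad a_{r'}(T\omega,\zeta)=\kappa\,p\cdot A(r')\theta.$$
The difference of the left-hand sides is
$$\sum_\sigma\mathbb E\Big[\hat\omega(\eta)\,\{\alpha_\sigma(\eta')-\alpha_\sigma(\eta)\}\,(\hat\zeta\circ\sigma-\hat\zeta)(\eta')\Big].$$
The middle factor vanishes unless $\eta$ and $\eta'$ differ in $Q$. This event has conditional probability at most $C|r-r'|/\chi(r)$ given $\eta$, and at most $C|r-r'|/\chi(r')$ given $\eta'$. By the Cauchy–Schwarz inequality, the difference is at most
$$C|r-r'|\,\frac{\|\omega\|_r\|\zeta\|_{r'}}{\sqrt{\chi(r)\chi(r')}}\le C|r-r'||\theta||p|.$$
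Thus $|A(r)-A(r')|\le C|r-r'|/\kappa$, and (3.6) completes the proof. ∎

### 3.2 Entropy Production and Tightness

Let $\mathcal D_N(f)=\sum_{x,\sigma}\nu[c^N_{x,\sigma}(f\circ\sigma_x-f)^2]$. By (W2) and the argument for (3.4),
$$\mathcal D_N(f)=-2\nu[fL_Nf]\ge c\sum_{b\subset\Lambda_N}\nu[(\nabla_bf)^2].\tag{3.8}$$
If $\mu=f\nu$ is a probability measure and $\mathsf t$ is a transposition of two sites, then
$$|\mu[g\circ\mathsf t-g]|\le\|\sqrt f\circ\mathsf t-\sqrt f\|_{L^2(\nu)}\big(\mu[g^2]^{1/2}+\mu[g^2\circ\mathsf t]^{1/2}\big).\tag{3.9}$$
We write $\Delta_b=\|\nabla_b\sqrt f\|_{L^2(\nu)}$.

Enlarge $Q$ so that $j$ depends only on $Q$. Fix $R_3\ge R_2$ such that $j^N_{x+b_i}=\tau_xj_i$ and $x+Q\subset\Lambda_N$ when $\mathsf d_N(x)\ge R_3$, and such that $j^N_{x+b_i}=0$ when $\mathsf d_N(x)\le-R_3$. The *wall layer* $\partial_N=\{x\in\mathbb Z^d:|\mathsf d_N(x)|<R_3\}$ has $O(N^{d-1})$ sites.

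Since $j_i=\sum_b\nabla_bg_b$, (3.9) gives $|\mu[\tau_xj_i]|\le C\sum_{b\subset x+Q}\Delta_b$. Hence, for $S\subset\{\mathsf d_N\ge R_3\}$,
$$N^{1-d}\sum_{x\in S}|\mu[\tau_xj]|\le C\big(N^{-d}|S|\big)^{1/2}\Big(N^{2-d}\sum_{b\subset\Lambda_N}\Delta_b^2\Big)^{1/2}.\tag{3.10}$$

Let $I_t^N(G)$ be the change of $\langle\pi^N,G\rangle$ caused by the reservoirs up to time $t$. By (2.1),
$$\langle\pi_t^N-\pi_0^N,G\rangle=J_t^N(\nabla G)+I_t^N(G).\tag{3.11}$$
The compensators of $J^N(V)$ and $I^N(G)$ are the time integrals of
$$\mathbf j^N(V)=N^{1-d}\sum_bV^N(b)j_b^N,\qquad\mathbf i^N(G)=N^{1-d}\sum_x\lambda_x^NG(\tfrac xN)\big(\beta(\tfrac xN)-\eta(x)\big).$$

We call a sequence of probability measures $\mu_N$ on $\Omega_N$ *almost stationary* if, for some $C_0$ and all functions $H$,
$$\sum_{b\subset\Lambda_N}\Delta_b^2\le C_0N^{d-2},\qquad|\mu_N[(L_N+L_N^{\rm res})H]|\le C_0N^{-2}\|H\|_\infty.\tag{3.12}$$

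**Lemma 3.3.** *For arbitrary initial laws, the following hold.*

1. *For each $t>0$, the averages over $s\in[0,t]$ of the laws of $\eta_s$ are almost stationary.*
2. *The processes $\pi^N$, $J^N(V)$ and $I^N(G)$ are tight, with continuous limit paths. The last two are uniformly integrable at each time, and their limit paths have finite variation.*

*Proof.* Item 1 is the entropy estimate of [GPV88]. If $f_s$ is the density at time $s$, then $0\le\nu[f_s\log f_s]\le CN^d$. The inequality $a\log(a'/a)\le a'-a-(\sqrt{a'}-\sqrt a)^2$ and the invariance of $\nu$ for $L_N$ give
$$\frac d{ds}\nu[f_s\log f_s]\le-N^2\mathcal D_N(\sqrt{f_s})+N^2\nu[L_N^{\rm res}f_s]\le-N^2\mathcal D_N(\sqrt{f_s})+CN^d.$$
Integration, convexity and (3.8) give the first bound in (3.12). The forward equation gives the second.

For item 2, let $v_{x,\sigma}=N^{-1}\sum_bV^N(b)q_b(x,\sigma,\cdot)=O(1/N)$. For a number $h$ with $|h|\le N$, the Feynman–Kac semigroup with weight $\exp(N^dhJ^N_t(V))$ has generator
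$$\mathcal L_hf=N^2\sum_{x,\sigma}c^N_{x,\sigma}(e^{hv_{x,\sigma}}f\circ\sigma_x-f)+N^2L_N^{\rm res}f.$$
Let $f\ge0$ satisfy $\nu[f^2]=1$. Expand the exponential to first order and write $f\circ\sigma_x=f+(f\circ\sigma_x-f)$ in the linear term. This gives
$$\nu[f\mathcal L_hf]\le-\tfrac12N^2\mathcal D_N(f)+hN^d\nu[\mathbf j^N(V)f^2]+C|h|N^{1+d/2}\mathcal D_N(f)^{1/2}+C(1+h^2)N^d.$$
By (3.10) and the size of $\partial_N$,
$$|\nu[\mathbf j^N(V)f^2]|\le C+CN^{1-d/2}\mathcal D_N(f)^{1/2}.$$
Hence $\nu[f\mathcal L_hf]\le C(1+h^2)N^d$. Every initial density is at most $2^{|\Lambda_N|}$. Thus, for every step function $h$ on $[0,T]$ with $|h|\le N$,
$$\mathbb E\exp\Big(N^d\int_0^Th\,dJ^N(V)\Big)\le\exp\big(CN^d(1+\|h\|_{L^2}^2)\big).\tag{3.13}$$

Uniform integrability follows by Jensen's inequality. Next take $h=\pm(t-s)^{-1/2}\mathbf 1_{(s,t]}$, with $s,t$ in a grid of mesh $N^{-2}$. A union bound shows that, with probability tending to one, $|J_t^N-J_s^N|\le C\sqrt{t-s}$ for all such pairs. With probability tending to one, each grid interval also contains $O(N^d)$ moves, which change $J^N$ by $O(1/N)$ in total. This proves tightness and continuity of the limits.

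By (3.13), any limit $J$ almost surely satisfies $\int h\,dJ\le C$ for all step functions with rational data and $|h|\le1$. So $J$ has finite variation.

The process $I^N(G)$ has jumps of size $O(N^{-d})$ at rate $O(N^d)$, which gives the claims for it. The claims for $\pi^N$ follow from (3.11). ∎

### 3.3 Replacement Lemmas

In this subsection and the next, $\mu_N$ is almost stationary and the law of $\pi^N$ under $\mu_N$ converges to a law $P$, with expectation $\mathbf E$. Under $P$ we have $\pi=\rho\mathbf 1_U\,du$ with $0\le\rho\le1$.

Let $\mathcal T$ be the algebra spanned by the products $\Phi(u,\pi)g(\eta)$, where $g$ is local and
$$\Phi(u,\pi)=\phi(u,\langle\pi,G_1\rangle,\dots,\langle\pi,G_l\rangle).$$
Here $G_1,\dots,G_l\in C_c^\infty(U)$, and $\phi$ is smooth and vanishes for $u$ outside a compact subset of $U$. For $\Psi\in\mathcal T$, set
$$\mathsf m_N(\Psi)=N^{-d}\sum_x\mu_N[\Psi(\tfrac xN,\pi^N,\tau_x\eta)],\qquad\mathsf m(\Psi)=\mathbf E\int_UE_{\rho(u)}[\Psi(u,\pi,\cdot)]\,du.$$
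The second formula defines a finite measure $\mathsf m$, and $\mathcal T$ is dense in $L^2(\mathsf m)$.

**Lemma 3.4 (Bulk Replacement).** *For every $\Psi\in\mathcal T$, $\mathsf m_N(\Psi)\to\mathsf m(\Psi)$.*

*Proof.* Let $\psi$ be a smooth, compactly supported probability density. Put $\pi_\varepsilon(u)=\langle\pi,\varepsilon^{-d}\psi((\cdot-u)/\varepsilon)\rangle$, and let $w_N$ be the probability on $\mathbb Z^d$ proportional to $\psi(\cdot/(\varepsilon N))$.

Consider a monomial $\prod_{i=1}^k\eta(x+z_i)$ with distinct $z_i$, and sample $y_1,\dots,y_k$ independently from $w_N$. With probability $1-o(1)$, all the $z_i$ and $y_i$ are distinct. Then $k$ transpositions turn the monomial into $\prod_i\eta(x+y_i)$, whose average over the $y_i$ is $\pi^N_\varepsilon(x/N)^k+o(1)$. Each transposition changes $\Phi$ by $O(N^{-d})$.

The transposition of $x+z$ and $x+y$ is a product of exchanges along any path $\Gamma_x(z,y)\subset\Lambda_N$ that joins them, with each bond used at most twice. Thus (3.9) gives, uniformly in $x$,
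$$\Big|\mu_N\Big[\Phi\Big(\prod_i\eta(x+z_i)-\pi^N_\varepsilon(\tfrac xN)^k\Big)\Big]\Big|\le C\sum_{i,y}w_N(y)\sum_{b\in\Gamma_x(z_i,y)}\Delta_b+o(1).\tag{3.14}$$

For small $\varepsilon$, we may use translates of one shortest path. For fixed $z$ and $y$, each bond then occurs for at most $C\varepsilon N$ values of $x$. After summation against $N^{-d}$, the error is at most
$$C\varepsilon N^{1-d}\sum_b\Delta_b+o(1)\le C\varepsilon+o(1).$$
Since $\pi_\varepsilon(u)$ is continuous in $(u,\pi)$, we may let $N\to\infty$ and then $\varepsilon\to0$. Monomials span the local functions, so the lemma follows. ∎

**Lemma 3.5 (Replacement at the Wall).** *Assume that $\rho\in H^1(U)$ almost surely under $P$. Let $g_x^N$, $x\in\partial_N$, be uniformly bounded functions on $\Omega_N$, each depending on sites within a fixed distance of $x$. Suppose that, for each $r$,*
$$N^{1-d}\sum_{x\in\partial_N}E_r[g_x^N]\delta_{x/N}\to\sum_kr^k\bar g_k\,dS,$$
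*where the sum over $k$ is finite and $\bar g_k\in L^\infty(\partial U)$. Then, for continuous $G$,*
$$N^{1-d}\sum_{x\in\partial_N}G(\tfrac xN)\mu_N[g_x^N]\to\mathbf E\int_{\partial U}G\sum_k\rho^k\bar g_k\,dS.$$

*Proof.* By a partition of unity, we may assume that $G$ is supported in a small ball near which $U$ is a Lipschitz epigraph. There is then an open cone $\mathcal K$ around the axis of the epigraph such that
$$\mathsf d_N(x+y)\ge\mathsf d_N(x)+c|y|\tag{3.15}$$
whenever $x/N$ is near that ball, $y\in\mathcal K$, and $|y|/N$ is small. Choose $\psi$ with compact support in $\mathcal K$. Expand $g_x^N$ in monomials on $\Lambda_N$, and use (3.14) with $\Phi=1$ and the following paths.

From $x+z$, follow the path given by (W1) to a site where $\mathsf d_N\ge R_1+d$. Then follow a shortest lattice path that stays within distance $d$ of the segment from that site to $x+y$. For large $N$, the direction of the segment lies in $\mathcal K$. By (3.15), the whole path stays in $\Lambda_N$. Its length is at most $C\varepsilon N$.

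Fix $z$ and $y$, and suppose that the paths of $x,x'\in\partial_N$ share a bond. After interchanging $x$ and $x'$ if necessary, we have $x'=x+sy+O(1)$ for some $s\in[0,1]$. Both sites lie in $\partial_N$, so (3.15) forces $s|y|=O(1)$. Each bond is therefore used a bounded number of times, and
$$N^{1-d}\sum_x\sum_{b\in\Gamma_x(z,y)}\Delta_b\le CN^{1-d}(\varepsilon N^d)^{1/2}(N^{d-2})^{1/2}=C\sqrt\varepsilon.$$

Up to an error $C\sqrt\varepsilon+o(1)$, every monomial of degree $k$ may thus be replaced by $\pi_\varepsilon^N(x/N)^k$. The assumed convergence holds coefficient by coefficient in $r$, and the functions $\pi_\varepsilon$ are equicontinuous for fixed $\varepsilon$. The resulting expression therefore converges to $\mathbf E\int G\sum_k\pi_\varepsilon^k\bar g_k\,dS$. As $\varepsilon\to0$, the inward averages $\pi_\varepsilon$ converge to the trace of $\rho$ in $L^2(dS)$ on the support of $G$. Bounded convergence concludes the proof. ∎

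### 3.4 The Mean Current

Call $\xi_0,\dots,\xi_l$ a *loop* in a finite box $Q'$ if these are configurations on $Q'$ with $\xi_l=\xi_0$ and $\xi_k=\xi_{k-1}^{b^k}$ for bonds $b^k\subset Q'$. A family $(\omega_b)\subset L^2(\nu_r)$ is *closed* if, for every loop,
$$\sum_k\omega_{b^k}(\xi_{k-1},\eta|_{\mathbb Z^d\setminus Q'})=0\qquad\text{for }\nu_r\text{-almost every }\eta.$$

We use the following known result; see [FUY96], [KL99, Appendix 3, Theorem 4.14], or [BS21, Theorem 2] for the exchange interaction on $\{0,1\}$.

**Varadhan's Decomposition.** *For $0<r<1$, every closed covariant family in $L^2(\nu_r)$ belongs to $\mathcal H_r$.*

**Proposition 3.6.** *Under $P$, $\rho\in H^1(U)$ almost surely and $\mathbf E\|\nabla\rho\|_{L^2}^2<\infty$. Moreover,*
$$\mu_N[\mathbf j^N(V)]\to\mathbf E\,\mathcal J(\rho;V),\qquad\mu_N[\mathbf i^N(G)]\to\mathbf E\,\mathcal I(\rho;G).$$

*Proof.* The asserted limits depend only on $P$, so we may pass to subsequences. On $\mathcal T$, the operator $\nabla_b$ acts on the variable $\eta$ only.

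**The Limiting Form.** A move changes $\Phi(x/N,\pi^N)$ by $O(N^{-d-1})$. Apply (3.9) at each bond $x+b$ and sum over $x$. The Cauchy–Schwarz inequality, (3.12) and Lemma 3.4 give
$$\limsup_N|N\mathsf m_N(\nabla_b\Psi)|\le2\sqrt{C_0}\,\|\Psi\|_{L^2(\mathsf m)}.$$
Extract a subsequence along which these quantities converge for all $b$ and a countable dense set of $\Psi$. The bound extends the convergence to all of $\mathcal T$. By the Riesz theorem, there are $\omega_b\in L^2(\mathsf m)$ such that
$$\lim_NN\mathsf m_N(\nabla_b\Psi)=\mathsf m(\omega_b\Psi),\qquad\Psi\in\mathcal T.\tag{3.16}$$

**Covariance and Closedness.** For local $h$, summation by parts and Lemma 3.4 give
$$\lim_NN\mathsf m_N\big(\Phi(\tau_zh-h)\big)=-\mathsf m\big((z\cdot\nabla_u\Phi)\,h\big).\tag{3.17}$$
For $h=\nabla_bg$, the right-hand side vanishes. Therefore $\mathsf m(\omega_{b+z}\Phi\tau_zg)=\mathsf m(\omega_b\Phi g)$, which means that $\omega_{b+z}=\tau_z\omega_b$.

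For a loop in $Q'$ and a local function $g$ of the sites outside $Q'$,
$$\sum_k\nabla_{b^k}(\mathbf 1_{\xi_{k-1}}g)=\sum_k(\mathbf 1_{\xi_k}-\mathbf 1_{\xi_{k-1}})g=0.$$
Insert this in (3.16). All the $\xi_k$ have the same Bernoulli weight, so $\omega(u,\pi,\cdot)$ is closed for almost every $(u,\pi)$ with $0<\rho(u)<1$. It thus belongs to $\mathcal H_{\rho(u)}$. Where $\rho(u)\in\{0,1\}$, a loop of length one gives $\omega=0$, and we set all pairings equal to zero.

By (3.1) and (3.16), for $h\in\mathcal C_0$,
$$\lim_NN\mathsf m_N(\Phi h)=\mathbf E\int_U\Phi\,\langle\omega,h\rangle_{\rho(u)}\,du.\tag{3.18}$$

**The Slope.** Compare (3.17) and (3.18) for the function $\eta(e_i)-\eta(0)$. Since $\Phi$ may contain an arbitrary smooth cylinder function of $\pi$, we obtain, $P$-almost surely,
$$\partial_i\rho=\langle\omega,\eta(e_i)-\eta(0)\rangle_\rho=E_\rho[\omega_{b_i}\eta(0)]$$
as distributions on $U$. This proves the $H^1$ bound. By (3.2), the slope of $\omega$ is $\nabla\rho/\chi(\rho)$ wherever $0<\rho<1$.

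**The Cell Equation.** Put $\Phi_x=\Phi(x/N,\pi^N)$ and $H=N^{1-d}\sum_x\Phi_x\tau_xg$. This function is $O(N)$ and does not depend on sites near the wall. By (3.12), $\mu_N[LH]\to0$. Only boundedly many moves change $\tau_xg$, so
$$L(\Phi_x\tau_xg)=\Phi_x\tau_xLg+\tau_xg\,L\Phi_x+O(N^{-d-1}).$$
By Taylor's formula and (2.1),
$$N\sup_x|L\Phi_x|\le C\sum_{k=1}^l\Big|N^{-d}\sum_y\nabla G_k(\tfrac yN)\cdot\tau_yj\Big|+O(1/N).$$

The mean of the right-hand side tends to zero. Indeed, for fixed $s$ we may replace $j$, with error $o(1)$, by its average $\bar j_s$ over the translations in a box of side $s$. By Lemma 3.4, the upper limit of the mean is then at most $C\sup_rE_r|\bar j_s|$. By (A2), this is at most $Cs^{-d/2}$, and $s$ is arbitrary.

Consequently $N\mathsf m_N(\Phi Lg)\to0$. Apply (3.18), with $g$ ranging over the monomials. We find that $\omega$ solves (2.3) almost everywhere. Proposition 2.2 now gives
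$$\langle\omega,j\rangle_\rho=-D(\rho)\nabla\rho.\tag{3.19}$$
Both sides vanish where $\rho\in\{0,1\}$.

**Conclusion.** Split $\mathbf j^N(V)$ into the sum over $\{\mathsf d_N\ge R_3\}$ and the sum over $\partial_N$. In both, $V^N(x+b_i)$ may be replaced by $V_i(x/N)$, by (3.10) and the size of $\partial_N$ respectively.

In the first sum, (3.10) shows that cutting off $V$ within distance $\varepsilon$ of $\partial U$ costs at most $C\sqrt\varepsilon$. By (3.18) and (3.19), its mean converges to $-\mathbf E\int_UV\cdot D(\rho)\nabla\rho\,du$. Lemma 3.5 and (W3) give the limits of the second sum and of $\mu_N[\mathbf i^N(G)]$. ∎

### 3.5 Characterisation of the Limit Points

**Proposition 3.7.** *For arbitrary initial laws, let $(\pi,J,I)$ be a limit point of $(\pi^N,J^N(V),I^N(G))$. Almost surely, $\pi_t=\rho_t\mathbf 1_U\,du$ with $\rho\in L^2(0,T;H^1(U))$, and*
$$J_t=\int_0^t\mathcal J(\rho_s;V)\,ds,\qquad I_t=\int_0^t\mathcal I(\rho_s;G)\,ds.$$
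*In particular, $\rho$ is almost surely a weak solution with initial datum $\rho_0$.*

*Proof.* Fix $0\le s<t\le T$. Let $Z$ be a continuous function, with values in $[1,2]$, of the three processes at finitely many times up to $s$. Tilt the law of the particle system by $Z/\mathbb E Z$. After time $s$, the tilted process still has generator $N^2(L_N+L_N^{\rm res})$.

Let $\mu_N$ be the average of its laws over $[s,t]$. This sequence is almost stationary by Lemma 3.3. The law of $\pi^N$ under $\mu_N$ converges to the corresponding time average of the tilted limit law. Moreover,
$$\mathbb E[Z(J_t^N(V)-J_s^N(V))]=(t-s)\,\mathbb E[Z]\,\mu_N[\mathbf j^N(V)].$$
Proposition 3.6 gives the stated $H^1$ regularity. Together with uniform integrability, it also gives
$$\mathbb E\Big[Z\Big(J_t-J_s-\int_s^t\mathcal J(\rho_{s'};V)\,ds'\Big)\Big]=0.$$

Hence $J_t-\int_0^t\mathcal J(\rho_s;V)\,ds$ is a martingale. It is continuous and has finite variation by Lemma 3.3, so it vanishes. The same argument applies to $I$. The last assertion follows from (3.11), applied to a countable $C^1$-dense set of smooth functions $G$. ∎

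*Proof of Theorem 2.5.* Tightness is given by Lemma 3.3. Proposition 3.7 and Proposition 2.4(1) identify every limit point. The limit is deterministic and continuous, so the convergence holds in probability, uniformly in time. ∎

## 4 Proof of Theorems 2.6 and 2.7

*Proof of Theorem 2.6.* Take a limit point of the stationary processes. By Proposition 3.7, it is concentrated on weak solutions, and $\rho_T$ has the same law as $\rho_0$ for every $T$. Proposition 2.4(2) forces $\rho_0=\bar\rho$. Theorem 2.5 and the uniform integrability in Lemma 3.3 give the convergence of the current. ∎

*Proof of Theorem 2.7.* For item 1, the divergence-free measure $K(\cdot,r)\,dS$ equals $(\nabla\psi)^\perp$ for a function $\psi$ of locally bounded variation. This function is constant on each component of $\mathbb R^2\setminus\partial U$. Its jump is therefore constant along each component of $\partial U$, which proves the claim.

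For item 2, let $\bar\varphi_x(b)$ be the equilibrium mean flow produced by the moves anchored at $x$. By balance, it is a bounded divergence-free flow supported in $x+B$. As in (3.7), its total in each direction vanishes. Expand $V$ around $x/N$. For a bulk anchor, this gives
$$N^{1-d}\sum_bV^N(b)\bar\varphi_x(b)=N^{-d}\sum_{i,k}M_{ik}(r)\,\partial_kV_i(\tfrac xN)+O(N^{-d-1}).$$
Each of the $O(N^{d-1})$ anchors near the wall contributes $O(N^{-d})$. Hence
$$E_r[\mathbf j^N(V)]\to\int_U\sum_{i,k}M_{ik}(r)\,\partial_kV_i\,du=\int_{\partial U}V\cdot M(r)n\,dS.$$
The matrix $M$ is antisymmetric by (3.7). The divergence theorem therefore gives
$$\int_{\partial U}\nabla G\cdot M(\rho)n\,dS=\int_U\nabla G\cdot M'(\rho)\nabla\rho\,du,$$
which proves item 2. Note that $D^{\rm tr}$ is the matrix $A$ of (3.5).

For item 3, the reversed rates are $c_\sigma^*(\eta)=c_{\sigma^{-1}}(\sigma_0\eta)$. They are balanced and satisfy (A3). They replace $\ell^0$ by its adjoint, and hence $a_r(\omega,\zeta)$ by $a_r(\zeta,\omega)$. Let $\omega$ and $\zeta$ solve the direct and adjoint cell problems, with slopes $\theta$ and $p$. Then
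$$a_r(\omega,\omega^p)=a_r(\omega,\zeta)=a_r(\omega^\theta,\zeta),$$
so $A$ is replaced by its transpose. The mean flows, and hence $M$, change sign. The claim for $D$ follows from (3.6). ∎

**Verification of the Examples.** A mean current $\iota$ around an anticlockwise loop of area $s$ contributes $\iota s$ to $m$.

In Example 2.8, $j_i=(1+a)(\eta(0)-\eta(e_i))$, so (3.2) gives $D=(1+a)I$. Each square carries mean current $ar$. In the disc, the function $\frac12+\varepsilon\operatorname{Re}(z_0(u_1+iu_2))$ solves the stationary problem precisely when $z_0(1+a+\lambda+ia)=\lambda$. This gives the stated angle.

In Example 2.9, share each symmetric exchange equally between its two squares. From a diagonal configuration, anticlockwise jumps then have rate $\frac12+\alpha$ and clockwise jumps have rate $\frac12-\alpha$. Each adjacent pair of particles is reached by one jump of each type, so the rule is balanced.

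In a diagonal configuration, the bias adds the same anticlockwise current $\alpha$ to all four sides. Hence $m=2\alpha\chi^2$, and the bias does not contribute to $\ell^0\eta(y)$. Equations (3.5) and (3.2) give $D^{\rm tr}=I$.

In Example 2.10, the dynamics on a triangle with one or two particles is a cycle through three configurations. So the rule is balanced and satisfies (A3). The triangle carries mean current $\chi(r)$ around the area $\frac12$.

The matrix $D$ depends only on $L$ and $j$, and it is unchanged by the reflection $x\mapsto-x$. The reflected model and the time-reversed model have the same $L$ and $j$. Theorem 2.7(3) therefore gives $D=D^{\mathsf T}$. For a related symmetry result, see [LOV04].

## A Uniqueness of Weak Solutions

This appendix proves Proposition 2.4. It uses Proposition 3.7, whose proof does not rely on uniqueness. The test functions below are classical for quasilinear equations; see [Art86] and [GT01, Theorem 10.7]. The additional difficulty is the edge term.

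### A.1 The Boundary Form

We use the theorem of [CLMS93] in the following form, combined with the duality between the Hardy space and BMO. For $\varphi,\psi\in C_c^\infty(\mathbb R^d)$,
$$\Big|\int W\,(\partial_l\varphi\,\partial_i\psi-\partial_i\varphi\,\partial_l\psi)\,du\Big|\le C\|W\|_{\rm BMO}\|\nabla\varphi\|_{L^2}\|\nabla\psi\|_{L^2}.\tag{A.1}$$
Its application to divergence-free drifts is standard; see [MV06].

**Lemma A.1.** *The form $\mathcal B_k(\varphi,\psi)=\int_{\partial U}\varphi\,K_k\cdot\nabla\psi\,dS$ extends continuously to $H^1(U)\times H^1(U)$, and $\mathcal B_k(1,\cdot)=0$. If $\varphi,w\in H^1(U)\cap L^\infty$, $F$ is a polynomial, and $h$ is Lipschitz and piecewise $C^1$, then*
$$\mathcal B_k(\varphi F(w),h(w))=\mathcal B_k\Big(\varphi,\int_0^wF(s)h'(s)\,ds\Big).\tag{A.2}$$

*Proof.* The measure $\mathsf b=K_k\,dS$ is divergence-free, and its variation on a ball of radius $s$ is at most $Cs^{d-1}$. Let $\mathsf G$ be the fundamental solution of the Laplacian, and set
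$$W_{il}=\partial_l\mathsf G*\mathsf b_i-\partial_i\mathsf G*\mathsf b_l.$$
Then $\sum_l\partial_lW_{il}=\mathsf b_i$.

Fix a ball of radius $s$. The part of $\mathsf b$ in the doubled ball contributes at most $Cs^d$ to the integral of $|W|$ over the ball. By summation over dyadic annuli, the remaining part has gradient at most $C/s$ on the ball. Thus $W\in{\rm BMO}$.

For $\varphi,\psi\in C_c^\infty(\mathbb R^d)$, integration by parts gives
$$\mathcal B_k(\varphi,\psi)=-\sum_{i<l}\int W_{il}(\partial_l\varphi\,\partial_i\psi-\partial_i\varphi\,\partial_l\psi)\,du.$$
Continuity follows from (A.1) and Stein's extension theorem for Lipschitz domains. The identity $\mathcal B_k(1,\cdot)=0$ restates that $\mathsf b$ is divergence-free.

For smooth data, (A.2) is the chain rule. To obtain the general case, approximate $\varphi$ and $w$ in $H^1$ by uniformly bounded smooth functions, and then approximate $h$ by mollification. ∎

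For $v\in H^1(U)$, define
$$\mathcal A(\rho;v)=-\int_U\nabla v\cdot D(\rho)\nabla\rho\,du+\sum_k\mathcal B_k(\rho^k,v)+\mathcal I(\rho;v).$$
By density, a weak solution satisfies $\partial_t\rho=\mathcal A(\rho;\cdot)$ in $L^2(0,T;H^1(U)^*)$. It therefore lies in $C([0,T];L^2(U))$, and the usual chain rule in time applies. By (A.2) with $\varphi=1$,
$$\mathcal A(\rho;h(\rho))=-\int_Uh'(\rho)\,\nabla\rho\cdot D(\rho)\nabla\rho\,du+\mathcal I(\rho;h(\rho)).\tag{A.3}$$

**Lemma A.2.** *Let $\rho,\tilde\rho\in H^1(U)$ take values in $[0,1]$, and put $w=\rho-\tilde\rho$. Let $h$ be non-decreasing, Lipschitz and piecewise $C^1$, with $h(0)=0$, and set $g(s)=\int_0^ss'h'(s')\,ds'$. Suppose that $|D(\rho)-D(\tilde\rho)|\le C_1|w|$ wherever $h'(w)\ne0$. Then*
$$\mathcal A(\rho;h(w))-\mathcal A(\tilde\rho;h(w))\le-c\int_Uh'(w)|\nabla w|^2du+C\big(1+\|\nabla\rho\|_{L^2}+\|\nabla\tilde\rho\|_{L^2}\big)\|g(w)\|_{H^1},$$
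*where $C$ may depend on $C_1$ but not on $h$.*

*Proof.* Write
$$D(\rho)\nabla\rho-D(\tilde\rho)\nabla\tilde\rho=D(\rho)\nabla w+(D(\rho)-D(\tilde\rho))\nabla\tilde\rho.$$
The first term gives the negative contribution. The second contributes at most $C_1\int|\nabla g(w)||\nabla\tilde\rho|$.

Next write $\rho^k-\tilde\rho^k=w\varphi_k$, where $\varphi_k$ is a polynomial in $\rho$ and $\tilde\rho$. By (A.2), the edge terms equal $\sum_k\mathcal B_k(\varphi_k,g(w))$, which Lemma A.1 bounds. The reservoir term is $-\int\lambda\,wh(w)\,dS\le0$. ∎

### A.2 Proof of Proposition 2.4

**Existence and Comparison.** Every $\gamma$ is the limiting profile of some sequence of product initial laws. Lemma 3.3 and Proposition 3.7 therefore give a weak solution.

Let $0<\delta\le\beta_0$. Apply (A.3) with $h(s)=(s-1+\delta)^+$ and with $h(s)=-(\delta-s)^+$. In both cases its right-hand side is non-positive. So a solution that starts in $[\delta,1-\delta]$ stays there.

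Consider two solutions, one of which takes values in $[\delta,1-\delta]$, and let $w$ be their difference. For $\varepsilon<\delta/2$, Lemma A.2 applies to $h_\varepsilon(s)=\min(s^+/\varepsilon,1)$, with $C_1$ depending only on $\delta$. The corresponding function $g_\varepsilon$ satisfies
$$|g_\varepsilon(w)|\le\varepsilon,\qquad|\nabla g_\varepsilon(w)|\le|\nabla w|\,\mathbf 1_{\{0<w<\varepsilon\}}.$$
Hence $g_\varepsilon(w)\to0$ in $L^2(0,T;H^1(U))$. Integrating in time and letting $\varepsilon\to0$ gives $\|w_t^+\|_{L^1}\le\|w_0^+\|_{L^1}$.

For two arbitrary solutions, compare each with a solution whose datum is $(\gamma\vee\delta)\wedge(1-\delta)$, and let $\delta\to0$. This proves item 1.

**The Steady State.** Let $\rho^+$ and $\rho^-$ be the solutions with data $1$ and $0$. By item 1, they enclose every solution and are monotone in time. Denote their limits by $\bar\rho^+\ge\bar\rho^-$.

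By (A.3) with $h(s)=s$, the shifts $\rho^\pm_{t+\cdot}$ are bounded in $L^2(0,1;H^1(U))$. They converge weakly in this space and strongly in $L^2$. Their traces converge strongly, because $\|v\|_{L^2(\partial U)}^2\le C\|v\|_{L^2}\|v\|_{H^1}$. Each term $D_{ik}(\rho)\partial_k\rho$ is a derivative of a Lipschitz function of $\rho$, so it converges weakly. Thus $\bar\rho^\pm$ are time-independent weak solutions.

Test their equations with the two truncations above, taking $\delta=\beta_0$. Each truncation must be constant on $U$ and must vanish on $\{\lambda>0\}$. Hence $\beta_0\le\bar\rho^\pm\le1-\beta_0$, and $D$ is Lipschitz on this range.

Put $w=\bar\rho^+-\bar\rho^-\ge0$. Testing with the constant $1$ gives $\int\lambda w\,dS=0$, so the trace of $w$ vanishes on a set of positive surface measure. Apply Lemma A.2 with $h(s)=s^+/(s^++\varepsilon)$, and set $z=\log(1+w/\varepsilon)$. Then
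$$h'(w)|\nabla w|^2=\varepsilon|\nabla z|^2,\qquad0\le g(w)\le\varepsilon z,\qquad|\nabla g(w)|\le\varepsilon|\nabla z|.$$
Therefore $\|\nabla z\|_{L^2}^2\le C\|z\|_{H^1}$. The trace of $z$ vanishes on $\{\lambda>0\}$, so Poincaré's inequality bounds $\|z\|_{H^1}$ uniformly in $\varepsilon$. Letting $\varepsilon\to0$ forces $w=0$. Since $\rho^-$ and $\rho^+$ enclose every solution, item 2 follows. ∎
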